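# Kato heights and pencils of hypersurfaces over Dedekind schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordant computed the Griffiths height of a complex pencil of hypersurfaces with non-degenerate critical points. We extend his formula to base curves of any characteristic, for each Hodge bundle separately, and to rings of integers of number fields. There it becomes an exact formula for the Kato height of the middle cohomology of a hypersurface of any degree $d$ in $\mathbb P^N$. For nodal reduction, no correction term appears at the primes $\ell\geq N-1$, nor at any prime where the fiber has fewer than $d$ nodes. At the remaining primes the correction is non-positive and is measured by $A_{\inf}$-cohomology. An example shows that it can be non-zero.

## Preface

**0.1** Let $C$ be a connected smooth projective complex curve, with a vector bundle $E$ of rank $N+1$ and a line bundle $M$. A nowhere vanishing section of $S^dE^\vee\otimes M$ defines a pencil of hypersurfaces $H\subset\mathbb P(E)$. Its intersection-theoretic height is
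$$\mathrm{ht}_{int}(H/C)=\deg M-\frac d{N+1}\deg E.$$

Suppose that $H$ is smooth and that the critical points of $H\to C$ are non-degenerate. By the main theorem of [Mor1], there are $(N+1)(d-1)^N\,\mathrm{ht}_{int}(H/C)$ of them, and
$$\mathrm{ht}_{GK,stab}\big(\mathbb H^{N-1}(H_\eta/C_\eta)\big)=F(d,N)\,\mathrm{ht}_{int}(H/C).\tag{0.1}$$
Here
$$F(d,N)=\frac{N+1}{24d^2}\Big[(d-1)^N(c_Nd^2-2dN-2)-2(-1)^N(d^2-1)\Big],$$
with $c_N=N-1$ for $N$ odd and $c_N=N+2$ for $N$ even. The upper and lower Griffiths heights differ from the stable one by explicit multiples of the number of critical points.

Over $\mathbb C$, the hypothesis on singularities has since been weakened. Mordant treats semihomogeneous singularities in [Mor3]. Park [Par] treats linear pencils with isolated singularities, and proves the comparisons with the GIT height asked for in [Mor2]. Eriksson and Freixas [EF] compare the Kähler and logarithmic extensions of determinants of cohomology for isolated singularities.

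**0.2** In [Mor1], formula (0.1) is a step towards a formula for Kato's height of motives over number fields [Kat]. That computation is still described as open in [Mor3]. We carry it out for the height defined by Breuil–Kisin modules, following Koshikawa [Kos].

Let $H$ be a hypersurface over the integers of a number field $K$, whose bad fibers have only ordinary double points. We obtain
$$[K:\mathbb Q]\,\mathrm{ht}_{Kato}(H_K)=F(d,N)\,\widehat{\mathrm{ht}}_{int}(H)+\sum_{\sigma:K\to\mathbb C}\Phi(f_\sigma)-\sum_v(\ell_v-1)\,\tau_v\log Nv.$$
The function $\Phi$ is given by determinants of Griffiths residues, and $\ell_v$ is the residue characteristic of $v$. The numbers $\tau_v\geq0$ have no counterpart over $\mathbb C$. They vanish when $\ell_v\geq N-1$, hence always for curves and surfaces. They also vanish when the fiber has fewer than $d$ nodes. The prime $2$ and the divisors of $d$ are allowed, and $H$ need not be regular.

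**0.3** The proof replaces the Grothendieck–Riemann–Roch argument of [Mor1] by Koszul resolutions on one blow-up, which make sense over $\mathbb Z$. Several ingredients are known:

- Determinants of Koszul complexes go back to Cayley; see [GKZ].
- Weighting pole orders by factorials appears in [AKR] and [BV].
- The use of the Euler vector field at a singular point is familiar from the pole order spectral sequence [DS].
- The passage to Breuil–Kisin modules rests on [BMS1], [BMS2] and [ČK].

The closest arithmetic results are those of [Kos] and [ČK, Theorem 8.7]. They identify the Breuil–Kisin lattice with logarithmic de Rham cohomology under torsion-freeness hypotheses. Here we prove such hypotheses for hypersurfaces, and compute the effect of torsion on the height when they fail.

Our formulas cover a class of ordinary multiple points which contains all ordinary double points. We do not treat arbitrary reduction, and we do not determine the exact set of primes at which $\tau_v$ can be positive.

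## Conventions and notation

We fix $N\geq2$ and $d\geq2$. Given an integer $p$, we write
$$n=N-1,\qquad q=n-p,\qquad d_q=(q+1)d-N-1.$$
We denote by $\mathbb P$ the projective $N$-space over the base at hand, by $h$ its hyperplane class, and by $S_j$ the module of forms of degree $j$.

Determinants are those of Knudsen and Mumford, up to sign. The valuation $v$ of a discrete valuation ring keeps its normalization in all extensions. Lengths are normalized so that the quotient of a valuation ring by $c$ has length $v(c)$. For lattices $\Lambda'=c\Lambda$ in a line, we put $[\Lambda:\Lambda']=v(c)$. For finitely presented modules with the same generic fiber, the symbol refers to their determinants.

We use the following result of Deligne [SGA7, XI, 1.5]. For a smooth hypersurface $X\subset\mathbb P$ over any ring, the modules $H^j(X,\Omega^p)$ are projective and commute with base change. If $p+j\neq n$, they vanish unless $j=p$, and then they have a canonical generator $\epsilon_p$. This is $h^p$ for $2p<n$, and the Serre dual of $h^{q}$ for $2p>n$.

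# 1. Introduction

## 1.1 Conical points and Hodge lattices

Let $(R,\mathfrak m,k)$ be a complete discrete valuation ring with $k$ algebraically closed. Let $X\subset\mathbb P$ be a flat hypersurface of degree $d$ over $R$, with smooth generic fiber.

**Definition 1.1.** A singular point $P$ of $X_k$ is *conical of multiplicity* $m=m_P$ if the following holds after a finite extension of $R$. There are affine coordinates $x_1,\dots,x_N$ vanishing at $P$, and an element $a\in\mathfrak m\smallsetminus\{0\}$, such that:

1. for $i\leq m$, the homogeneous component $f_i$ of the affine equation of $X$ is divisible by $a^{m-i}$;
2. modulo $\mathfrak m$, the form $G=\sum_{i\leq m}a^{i-m}y_0^{m-i}f_i(y_1,\dots,y_N)$ defines a smooth hypersurface in $\mathbb P^N_k$, and $f_m$ defines one in $\mathbb P^{N-1}_k$.

We put $I_P=(a,x_1,\dots,x_N)$ and $e_P=m\,v(a)$.

**Lemma 1.2.** *In every characteristic, a double point with smooth projective tangent cone is conical. A point of multiplicity $m$ with smooth projective tangent cone is conical, with $e_P=1$, if $X$ is regular there and $m$ is invertible in $k$.*

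Suppose that all singular points of $X_k$ are conical, and extend $R$ accordingly. Let $Y$ be the strict transform of $X$ in the blow-up of the ideals $I_P$. We shall see that $Y$ is logarithmically smooth over $R$. We write $\omega_Y^\bullet$ for its relative logarithmic de Rham complex.

For $0\leq p\leq n$, we define the lattice
$$\Lambda^p:=\det R\Gamma(Y,\omega^p_Y)^{(-1)^q}\ \subset\ \det H^q(X_\eta,\Omega^p).$$
When $2p\neq n$, the factor $H^p(X_\eta,\Omega^p)$ has been trivialized by $\epsilon_p$. Proposition 3.2 will show that $e_P$ and $\Lambda^p$ do not depend on the choices made.

Now let $C$ be a connected smooth projective curve over an algebraically closed field, or let $C=\operatorname{Spec}\mathcal O_K$. Let $H\subset\mathbb P(E)$ be defined as in 0.1. We call $H$ *conical* if its generic fiber is smooth and, at every closed point $v$, the set $\Sigma_v$ of singular points of the geometric fiber consists of conical points. Here $R$ is the completed strict henselization at $v$.

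The local lattices assign an order $\operatorname{ord}_v(s)\in\mathbb Q$ to each non-zero $s\in\det H^q(H_\eta,\Omega^p)$. When $C$ is a curve, we put $\deg\Lambda^p=\sum_v\operatorname{ord}_v(s)$.

## 1.2 Pencils over a curve of any characteristic

Let $\langle x\rangle=\min(1,\max(0,x))$. For $m\geq2$ we define
$$\gamma_p(m):=\sum_{b\in\{1,\dots,m-1\}^N}\Big\langle\frac{|b|}m-p\Big\rangle=\sum_{b}\Big\langle q+1-\frac{|b|}m\Big\rangle,\qquad |b|=b_1+\dots+b_N.$$
The two sums agree by the substitution $b_i\mapsto m-b_i$.

**Theorem 1.3.** *Let $H$ be a conical pencil over a curve $C$ of any characteristic. With $P$ running over the singular points of the fibers, we have, for $0\leq p\leq n$:*
$$\sum_Pe_P(m_P-1)^N=(N+1)(d-1)^N\,\mathrm{ht}_{int}(H/C),\tag{1.1}$$
$$\deg\Lambda^p=(N+1)\gamma_p(d)\,\mathrm{ht}_{int}(H/C)-\sum_Pe_P\,\gamma_p(m_P),\tag{1.2}$$
$$\sum_{p=0}^np\deg\Lambda^p=F(d,N)\,\mathrm{ht}_{int}(H/C)-\sum_Pe_P\frac{F(m_P,N)}{N+1}.\tag{1.3}$$
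*Over $\mathbb C$, the left-hand side of (1.3) is the stable Griffiths height.*

Since $F(2,N)=0$, this contains (0.1). It also contains [Mor3, Theorem 1.1].

## 1.3 The Kato height of a hypersurface

Let $C=\operatorname{Spec}\mathcal O_K$. Kato's line is
$$L=\bigotimes_{r=1}^n\det F^rH^n_{dR}(H_K)=\bigotimes_p\det H^q(H_K,\Omega^p)^{\otimes p}.$$

At a complex embedding $\sigma$, we give $\det H^{p,q}$ the Hodge metric
$$\|\alpha_1\wedge\dots\wedge\alpha_s\|^2=\Big|\det\Big((2\pi)^{-n}\int_{H_\sigma}\alpha_i\wedge\bar\alpha_j\Big)\Big|.$$

At a place $v\mid\ell$, the representation $H^n_{\text{ét}}(H_{\bar K},\mathbb Z_\ell)$ becomes semistable over a finite extension of $K_v$. It then has a Breuil–Kisin module $\mathfrak M\supset\varphi^*\mathfrak M$ over $\mathfrak S=W[[u]]$. If $\mathcal E$ is the Eisenstein polynomial, then $\varphi^*\mathfrak M/\mathcal E$ is a lattice in de Rham cohomology. Let $\mathrm{Fil}^r_v$ be the image of $\varphi^*\mathfrak M\cap\mathcal E^r\mathfrak M$ in this lattice.

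We give $L$ the lattices $\bigotimes_{r=1}^n\det\mathrm{Fil}^r_v$, and define the stable height
$$\mathrm{ht}_{Kato}(H_K)=\frac{\widehat{\deg}\,L}{[K:\mathbb Q]},\qquad\widehat{\deg}\,L=\sum_v\operatorname{ord}_v(s)\log Nv-\sum_\sigma\log\|s\|_\sigma.$$

This follows Koshikawa's modification [Kos] of Kato's definition. Three conventions should be noted.

- Another power of $2\pi$ in the metric adds a constant depending only on $(d,N)$.
- Using $\det\mathrm{Fil}^r_v$ takes the torsion of the graded pieces into account.
- Koshikawa forms the filtration over the divided power envelope $S$ of $\mathfrak S$. This gives the same result if $\ell\geq n$, because $S/\mathrm{Fil}^rS=\mathfrak S/\mathcal E^r$ for $r\leq\ell$.

The last two conventions make no difference when the $\mathrm{Fil}^r_v$ are direct summands.

We now define the Archimedean term. Let $f$ be a non-singular complex form of degree $d$, and let $0\leq q<n/2$. Let $\Omega=\sum(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_N$. For $A\in S_{d_q}$, we denote by $\rho(A)$ the component of type $(n-q,q)$ of
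$$q!\operatorname{Res}\frac{A\,\Omega}{f^{q+1}}.$$

Let $h_q$ be the dimension of the Jacobian ring of $f$ in degree $d_q$. Let $B$ be a set of $h_q$ monomials of degree $d_q$. Consider the Koszul complex of the partial derivatives of $f$ in degree $d_q$, with last term replaced by $S_{d_q}/\operatorname{span}B$. Its determinant is the *subresultant* $\mathrm{Sub}_B$, an integral polynomial in the coefficients of $f$ [Cha].

Dividing the family $(\mathrm{Sub}_B)_B$ by the greatest common divisor of all its coefficients gives a family $(D_B)_B$. For each $q$, choose a set $B_q$ which is a basis of the Jacobian ring in degree $d_q$, and put
$$\Phi(f):=\sum_{0\leq q<n/2}(n-2q)\log\frac{|D_{B_q}(f)|}{\big\|\bigwedge_{A\in B_q}\rho(A)\big\|}.$$
By Chapter 2, this does not depend on the $B_q$, and $\Phi(tf)=\Phi(f)+F(d,N)\log|t|$.

Finally, choose Hermitian metrics on $E$ and $M$. Let $f_\sigma$ be the equation of $H_\sigma$ in orthonormal bases, and put
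$$\widehat{\mathrm{ht}}_{int}(H)=\widehat{\deg}\,\overline M-\frac d{N+1}\,\widehat{\deg}\,\overline E.$$

**Theorem 1.4.** *For every conical hypersurface $H$ over $\mathcal O_K$, we have*
$$[K:\mathbb Q]\,\mathrm{ht}_{Kato}(H_K)=F(d,N)\,\widehat{\mathrm{ht}}_{int}(H)+\sum_\sigma\Phi(f_\sigma)-\sum_v\Big(\sum_{P\in\Sigma_v}e_P\frac{F(m_P,N)}{N+1}+(\ell_v-1)\tau_v\Big)\log Nv.$$
*The number $\tau_v$, defined in (5.1), is non-negative. It vanishes if and only if the logarithmic de Rham cohomology of the model $Y$ at $v$ is torsion-free.*

**Theorem 1.5.**

(a) *If $\sum_{P\in\Sigma_v}(m_P-1)<d$, then $\tau_v=0$ and the $\mathrm{Fil}^r_v$ are direct summands.*

(b) *If $\ell_v>(N-1)m_P-N$ for all $P\in\Sigma_v$, then $\tau_v=0$. For double points, this condition reads $\ell_v\geq N-1$.*

(c) *Let $d=3$, let $\ell_v=5$, and let $N\geq62$ be even. Suppose that the fiber at $v$ has affine equation $\sum_{i=1}^N(2x_i^3-3x_i^2)=0$. Then its singularities are ordinary double points, and $\tau_v>0$.*

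**Corollary 1.6.** *Let $d\geq3$, and order the integral forms $f$ of degree $d$ by the size of their coefficients. Write $X_f$ for the hypersurface $f=0$ over $\mathbb Q$.*

(i) *The forms with $\mathrm{ht}_{Kato}(X_f)=\Phi(f)$ have positive lower density.*

(ii) *Let $d=3$ and let $N\geq62$ be even. The forms which have at worst ordinary double points modulo every prime, and satisfy $\mathrm{ht}_{Kato}(X_f)<\Phi(f)$, have positive lower density.*

## 1.4 Content of the following chapters

Chapter 2 studies Koszul complexes on a hypersurface over any base. Chapter 3 compares them with logarithmic differentials on $Y$, and proves Theorem 1.3. Chapter 4 deals with torsion. Chapter 5 passes to Breuil–Kisin modules and proves the arithmetic statements.

# 2. The Koszul complexes of a hypersurface and their determinants

In this chapter, $X\subset\mathbb P$ is a flat hypersurface of degree $d$ over any ring.

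## 2.1 The complexes $\mathcal K^p$ and $\mathcal D$

For an integer $p\leq n$, let $\mathcal K^p$ be the complex with terms
$$\mathcal K^{p,r}=\Omega_{\mathbb P}^{r+1}\big((r+1-p)X\big)\big|_X,\qquad\max(p,-1)\leq r\leq n.$$
Its differential is $\frac{df}f\wedge$, for any local equation $f$. Where $X$ is smooth, $df$ is part of a basis of $\Omega^1_{\mathbb P}$. There the map $\alpha\mapsto\alpha\wedge df/f$ is a quasi-isomorphism $\Omega_X^p[-p]\to\mathcal K^p$, with $\Omega_X^p=0$ for $p<0$.

When the base ring is flat over $\mathbb Z$, we also use the subcomplex $\mathcal D$ of $\Omega^{\bullet+1}_{\mathbb P}(*X)/\Omega_{\mathbb P}^{\bullet+1}$ given by
$$\mathcal D^r=\Big(\sum_{j\geq1}(j-1)!\;\Omega_{\mathbb P}^{r+1}(jX)\Big)\Big/\Omega_{\mathbb P}^{r+1}.$$
Let $F^p\mathcal D^r$ be the part with $j\leq r+1-p$. We have
$$d\big((j-1)!\,\alpha/f^j\big)=(j-1)!\,d\alpha/f^j-j!\,df\wedge\alpha/f^{j+1}.\tag{2.1}$$

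As $\mathcal O_X$ has no $\mathbb Z$-torsion, division by the factorials identifies $\operatorname{gr}_F^p\mathcal D$ with $\mathcal K^p$, up to signs. So $\Omega_X^\bullet\to\mathcal D$ is a filtered quasi-isomorphism on the smooth locus. Over $\mathbb C$, its inverse on cohomology is the residue.

**Lemma 2.1.** *For $i>n$, we have $H^i(X,\mathcal K^p)\simeq H^{i-p+1}(\mathbb P,\Omega^{p+1})$. This module is free of rank one if $i=2p$, and zero otherwise. If $2p\neq n$, the map*
$$\rho:S_{d_q}\to H^n(X,\mathcal K^p),\qquad A\mapsto A\Omega/f^{q+1},$$
*is surjective.*

*Proof.* By Bott's formula, $\Omega^s_{\mathbb P}(t)$ has no higher cohomology for $t>0$. Hence neither has $\Omega^s_{\mathbb P}(jX)|_X$ for $j\geq2$, and its sections lift to $\mathbb P$.

Replace the term with $j=1$ in $\mathcal K^p$, if there is one, by $\Omega_{\mathbb P}^{p+1}(X)$. We obtain an exact sequence
$$0\to\Omega_{\mathbb P}^{p+1}[-p]\to\widetilde{\mathcal K}^p\to\mathcal K^p\to0,$$
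where the terms of $\widetilde{\mathcal K}^p$ are acyclic. So $H^i(\widetilde{\mathcal K}^p)=0$ for $i>n$, and $H^n(\widetilde{\mathcal K}^p)$ is a quotient of $S_{d_q}$. The long exact sequence gives the result. ∎

By the description of $\operatorname{gr}_F\mathcal D$, this map $\rho$ agrees up to sign with that of 1.3.

## 2.2 Determinants

We put $\lambda^p=\det R\Gamma(X,\mathcal K^p)^{(-1)^n}$. This also makes sense for a hypersurface in $\mathbb P(E)$ defined by a section of $S^dE^\vee\otimes M$.

**Proposition 2.2.** *Let $-1\leq p\leq n$, and put $w=(N+1)\gamma_p(d)$. There is an isomorphism*
$$\lambda^p\simeq M^{\otimes w}\otimes(\det E)^{\otimes-wd/(N+1)},$$
*which is canonical up to sign and compatible with base change.*

*Proof.* The term of degree $n-i$ of $\mathcal K^p$ is the quotient of $\Omega^{N-i}((q+1-i)X)$ by $\Omega^{N-i}((q-i)X)$. We group the bundles which have the same twist, using the Euler sequences
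$$0\to\Omega^{N+1-i}\to\textstyle\bigwedge^{N+1-i}E^\vee\otimes\mathcal O(i-N-1)\to\Omega^{N-i}\to0.$$
The remaining bundle $\Omega^{p+1}$ has trivial determinant of cohomology. Moreover $d_q-i(d-1)\geq-N$ for $i\leq q$, so no higher cohomology appears. We obtain
$$\lambda^p\simeq\bigotimes_{i=0}^q\det\Big(\textstyle\bigwedge^{N+1-i}E^\vee\otimes S^{d_q-i(d-1)}E^\vee\otimes M^{\otimes(q+1-i)}\Big)^{(-1)^i}.$$

The $i$-th bundle is homogeneous of degree $(q+1-i)d$ in $E^\vee$. Its rank is $r_i=\binom{N+1}i\operatorname{rk}S_{d_q-i(d-1)}$, which vanishes for $i>q+1$. So the isomorphism holds with $w=\sum_i(-1)^i(q+1-i)r_i$.

The $r_i$ are the ranks of the Koszul complex of the partial derivatives in degree $d_q$. Their generating series gives, with all $b_j$ in $\{1,\dots,d-1\}$:
$$\sum_i(-1)^ir_i=\#\{(b_0,b):b_0+|b|=(q+1)d\}=h_q,\qquad\sum_i(-1)^{i-1}i\,r_i=(N+1)\,\#\{b:|b|\leq qd\}.$$
By symmetry in the $N+1$ coordinates, the sum of $b_0/d$ over the first set is $(q+1)h_q/(N+1)$. It is also the sum of $q+1-|b|/d$ over the $b$ with $qd<|b|<(q+1)d$. Hence $w=(N+1)\gamma_p(d)$. ∎

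In particular, a form $f$ determines a generator $s_p(f)$ of $\lambda^p$ up to sign, and $s_p(tf)=t^{-w}s_p(f)$. For $X$ smooth, we regard $s_p(f)$ as an element of $\det H^q(X,\Omega^p)$ by means of $\epsilon_p$.

**Proposition 2.3.** *If $f$ is non-singular and $q<n/2$, then $\bigwedge_{A\in B}\rho(A)=\pm D_B(f)\,s_p(f)$.*

*Proof.* We work with the universal form over $U=\mathbb Z[\text{coefficients}][1/\mathrm{Disc}]$. The discriminant is a prime element of the polynomial ring [Dem]. Write $\bigwedge_B\rho=D'_B\,s_p$ with $D'_B\in U$. Since $\rho$ is surjective, the $D'_B$ generate the unit ideal.

Over $U\otimes\mathbb Q$, the map $\rho$ identifies the Jacobian ring in degree $d_q$ with $H^q(X,\Omega^p)$ [Gri]. The Koszul resolution therefore gives a generator $s'$ of the determinant, with $\bigwedge_B\rho=\pm\mathrm{Sub}_B\,s'$. The ratio $s'/s_p$ is a unit of $U\otimes\mathbb Q$. Hence
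$$D'_B=\pm c\,\mathrm{Disc}^e\,\mathrm{Sub}_B,$$
where $c\in\mathbb Q^\times$ and $e\in\mathbb Z$ do not depend on $B$.

The element $D'_B$ is homogeneous of degree $w-(q+1)h_q=\sum(-1)^{i-1}ir_i$. This is also the degree of $\mathrm{Sub}_B$, so $e=0$. By Gauss's lemma, the $D'_B$ are integral polynomials, and no prime number divides all of them. Thus $D'_B=\pm D_B$. ∎

## 2.3 A combinatorial identity

**Lemma 2.4.** *For $m\geq2$, we have*
$$\sum_{p=0}^np\big(\gamma_p(m)-(m-1)^N\gamma_p(2)\big)=\sum_{p>n/2}(2p-n)\gamma_p(m)=\frac{F(m,N)}{N+1}.$$

*Proof.* The two expressions for $\gamma_p$ give $\gamma_p(m)+\gamma_q(m)=(m-1)^N$. Also $\gamma_p(2)=0$ for $p>n/2$. This proves the first equality.

For $\alpha\geq0$ with fractional part $\{\alpha\}$, we have
$$\sum_{p\geq0}p\,\langle\alpha-p\rangle=\tfrac12\big(\alpha^2-\alpha+\{\alpha\}(1-\{\alpha\})\big).$$
The numbers $\alpha=|b|/m$ have mean $N/2$ and variance $N(m-2)/(12m)$. Each non-zero class modulo $m$ contains $|b|$ for exactly $((m-1)^N-(-1)^N)/m$ values of $b$. Therefore
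$$\sum_pp\,\gamma_p(m)=(m-1)^N\Big(\frac{N(N-2)}8+\frac{N(m-2)}{24m}\Big)+\frac{(m^2-1)\big((m-1)^N-(-1)^N\big)}{12m^2}.$$
Subtracting $(m-1)^N$ times the value at $m=2$ gives $F(m,N)/(N+1)$. ∎

# 3. Logarithmic differentials on the blow-up of conical points

We return to the local notation of 1.1.

## 3.1 The model $Y$

*Proof of Lemma 1.2.* Let $\bar Q$ be the tangent quadric at a double point.

If its bilinear form is non-degenerate, Hensel's lemma gives a critical point of $f$ which reduces to $P$. Take it as origin. Then $f_1=0$, and $f_0\neq0$ because the generic fiber is smooth. With $a^2=f_0$ we get $\bar G=y_0^2+\bar Q$. This is a smooth quadric in every characteristic.

Otherwise $k$ has characteristic $2$, and $\bar Q=\bar Q'(x_1,\dots,x_{N-1})+x_N^2$ with $\bar Q'$ non-degenerate. At $P$, the scheme $f=\partial_1f=\dots=\partial_{N-1}f=0$ is finite flat of degree $2$ over $R$. After a finite extension it has a section, which we take as origin. Then $f_0=0$ and $f_1=ax_N$ with $a\in\mathfrak m\smallsetminus\{0\}$. The form $\bar G=y_0y_N+\bar Q$ is non-degenerate.

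In the situation of the second assertion, $f_0$ is a uniformizer. With $a^m=f_0$ we get $\bar G=y_0^m+\bar f_m$, which is non-singular. ∎

Let $\nu:\mathcal P\to\mathbb P$ be the blow-up of the ideals $I_P$. Let $Z=\sum Z_P$ be its exceptional Cartier divisor, so that $Y=\nu^*X-\sum m_PZ_P$. Logarithmic structures are those given by the special fiber.

**Lemma 3.1.** *At each point, $Y$ is either smooth over $R$, or smooth over $R[u,w]/(uw-a)$. We have $\omega^1_{\mathcal P}=\nu^*\Omega^1_{\mathbb P}\otimes\mathcal O(Z)$, and an exact sequence of vector bundles*
$$0\to\mathcal O_Y(-Y)\to\omega^1_{\mathcal P}|_Y\to\omega^1_Y\to0.$$

*Proof.* It suffices to consider the points over a singular point $P$.

The chart $x_i=ay_i$ is an affine space. There $Z=\{a=0\}$, and the forms $dy_i=dx_i/a$ are a basis of $\omega^1_{\mathcal P}$. The equation of $Y$ is $G(1,y)$ modulo $a$, so $Y$ is smooth.

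Up to renumbering, the other charts are given by $x_1=u$, $a=uw$ and $x_i=uy_i$ for $i\geq2$. There $Z=\{u=0\}$. The forms $du/u,dy_2,\dots,dy_N$ are a basis of $\omega^1_{\mathcal P}$, hence so are the $dx_i/u$. The equation of $Y$ is $G(w,1,y)$ modulo $u$. The points over $P$ outside the first chart satisfy $u=w=0$. At such a point, one of the derivatives in $y_2,\dots,y_N$ is invertible, because $\bar f_m$ is non-singular. ∎

In particular $Y$ is normal and Gorenstein, and it is smooth over $R$ outside codimension two. So $\omega^n_Y$ is its dualizing sheaf, and Serre duality gives
$$R\Gamma(Y,\omega^q_Y)\simeq R\operatorname{Hom}_R\big(R\Gamma(Y,\omega^p_Y),R\big)[-n].\tag{3.1}$$

## 3.2 Direct images

We apply the construction of 2.1 to $Y\subset\mathcal P$, with logarithmic forms. This gives complexes $\mathcal K_Y^p$. By Lemma 3.1, they resolve $\omega_Y^p[-p]$.

**Proposition 3.2.** *The terms of $\mathcal K^p_Y$ have no higher direct images under $\nu$, and there is an exact sequence of complexes*
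$$0\to\nu_*\mathcal K_Y^p\to\mathcal K^p\to\mathcal Q^p\to0.\tag{3.2}$$
*The complex $\mathcal Q^p$ is supported at the points $P$. With the convention $I^s=\mathcal O$ for $s\leq0$, its terms are*
$$\mathcal Q_P^{p,n-i}=\mathcal K^{p,n-i}\big/I_P^{\,(q+1)m_P-N-i(m_P-1)}\,\mathcal K^{p,n-i}.$$
*For $-1\leq p\leq n$, we have $\sum_i(-1)^i\operatorname{length}\mathcal Q_P^{p,n-i}=e_P\gamma_p(m_P)$. Consequently*
$$[\lambda^p:\Lambda^p]=\sum_Pe_P\,\gamma_p(m_P),\tag{3.3}$$
*where $\Lambda^{-1}=R$ is the determinant of the zero complex.*

*Proof.* We work near one point, and drop the index $P$. The ideal $I$ is generated by a regular sequence of length $N+1$. Hence
$$R\nu_*\mathcal O_{\mathcal P}(-sZ)=I^s\qquad\text{for }s\geq-N.$$
For $s\geq0$ this is [SGA6, VII, 3.5]. For $s<0$ it follows from $Z=\mathbb P^N_{R/a}$ and $\mathcal O_Z(Z)=\mathcal O(-1)$.

So $R\nu_*\mathcal O_Y(-sZ)=I^s/fI^{s-m}$ for $s\geq m-N$. The initial form $G$ of $f$ is a non-zero-divisor in $\operatorname{gr}_I\mathcal O=(R/a)[y_0,\dots,y_N]$. Therefore $I^s/fI^{s-m}=I^s\mathcal O_X$. Writing $[t^j]$ for a coefficient, we also get
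$$\operatorname{length}\mathcal O_X/I^s\mathcal O_X=v(a)\,[t^{s-1}]\,\frac{1-t^m}{(1-t)^{N+2}}.$$

By Lemma 3.1, we have $\mathcal K_Y^{p,n-i}=\nu^*\mathcal K^{p,n-i}\otimes\mathcal O_Y(-sZ)$ with $s=(q+1-i)m-(N-i)$. This exponent is at least $m-N$, so the first assertions follow.

For $i>q$ the same expression $s$ is non-positive. The alternating sum of lengths may thus be taken over $0\leq i\leq N$, and it equals
$$v(a)\,[t^{(q+1)m-N-1}]\,\frac{(1-t^{m-1})^N(1-t^m)}{(1-t)^{N+2}}=v(a)\sum_b\,[t^{(q+1)m-|b|-1}]\,\frac{1-t^m}{(1-t)^2}.$$
Since $[t^{j-1}]\,(1-t^m)/(1-t)^2=m\langle j/m\rangle$, this is $e_P\gamma_p(m)$. ∎

For $p=-1$, the complex $\nu_*\mathcal K^p_Y$ is acyclic. So $e_P(m_P-1)^N$ is the alternating sum of the lengths of the cohomology of $\mathcal K^{-1}_P$. Hence $e_P$ is intrinsic, and so is $\Lambda^p$ by (3.3).

## 3.3 Proof of Theorem 1.3

Proposition 2.2 and (3.3) give (1.2) for $-1\leq p\leq n$. The case $p=-1$ is (1.1). Now multiply (1.2) by $p$ and sum over $0\leq p\leq n$. By Lemma 2.4 and (1.1), the result is (1.3).

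Suppose that the base field is $\mathbb C$. The ideals $I_P$ contain a power of $\mathfrak m$, so $Y$ is defined over a local ring of a finite covering of $C$. Its singularities are products of $uw=t^c$ with a smooth factor. Their minimal resolution $Y'$ is a regular semistable model.

This resolution is locally toric. So $\omega^p_{Y'}$ is the pull-back of $\omega^p_Y$, and has the same cohomology. By Steenbrink's theory [Mor1, §2.1], these cohomology modules are the graded pieces of the Deligne extension. The flat class $\epsilon_p$ generates its own extension. Hence $\sum p\deg\Lambda^p$ is the stable Griffiths height. ∎

## 3.4 Arakelov degrees

Let $H$ be conical over $\mathcal O_K$, and give the lattices $\Lambda^p$ their Hodge metrics.

**Proposition 3.3.** *We have*
$$\sum_pp\,\widehat{\deg}\,\Lambda^p=F(d,N)\,\widehat{\mathrm{ht}}_{int}(H)+\sum_\sigma\Phi(f_\sigma)-\sum_v\sum_{P\in\Sigma_v}e_P\frac{F(m_P,N)}{N+1}\log Nv.$$

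*Proof.* By (3.1), the lattices $\Lambda^p$ and $\Lambda^q$ are dual at every finite place. The algebraic trace is $\pm(2\pi i)^{-n}\int$, so their metrics are dual too. The left-hand side is therefore $\sum_{p>n/2}(2p-n)\,\widehat{\deg}\,\Lambda^p$.

Proposition 2.2 and (3.3) give
$$\widehat{\deg}\,\Lambda^p=(N+1)\gamma_p(d)\,\widehat{\mathrm{ht}}_{int}(H)-\sum_\sigma\log\|s_p(f_\sigma)\|-\sum_v\sum_{P\in\Sigma_v}e_P\gamma_p(m_P)\log Nv.$$
We conclude by Proposition 2.3 and Lemma 2.4. ∎

# 4. Torsion in logarithmic Hodge and de Rham cohomology

## 4.1 Hodge cohomology

Let $T^p$ be the cokernel of $H^n(X,\mathcal K^p)\to H^n(\mathcal Q^p)$. It has finite length.

**Proposition 4.1.**

(i) *For $p+j\neq n,n+1$, the module $H^j(Y,\omega^p_Y)$ is $R\epsilon_p$ if $j=p$, and zero otherwise. For $p+j=n+1$, the same holds modulo torsion, and the torsion is $T^p$.*

(ii) *We have $T^p=0$ for $p\leq0$.*

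(iii) *If $\sum_P(m_P-1)<d$, then all the $H^j(Y,\omega_Y^p)$ are free.*

*Proof.* The complex $\mathcal Q^p$ has finite support and lies in degrees $\leq n$. By (3.2), the map $H^j(Y,\omega_Y^p)\to H^{p+j}(X,\mathcal K^p)$ is bijective for $p+j>n+1$. For $p+j=n+1$ it is surjective with kernel $T^p$.

On the generic fiber, the isomorphism of Lemma 2.1 is the Gysin map. It sends $\epsilon_p$ to $\pm h^{p+1}$. This proves (i) for $p+j>n$, and duality (3.1) gives the case $p+j<n$.

Assertion (ii) holds because $H^{q+1}(Y,\omega^p_Y)=0$ for $p\leq0$.

By (i) and duality, (iii) reduces to the vanishing of $T^p$ for $0\leq p\leq n$. It suffices to show that $S_{d_q}\to\mathcal Q^{p,n}$ is surjective modulo $\mathfrak m$. Put $s_P=\max(0,(q+1)m_P-N)$. If exactly $c\geq1$ of these integers are positive, then
$$\sum_Ps_P\leq(q+1)(d-1)-cp\leq d_q+1.$$

Fix $P$. For each $P'\neq P$, choose a linear form $l_{P'}$ which vanishes at $P'$ but not at $P$. Multiply $\prod l_{P'}^{s_{P'}}$ by the forms of the complementary degree, which is at least $s_P-1$. The products vanish to order $s_{P'}$ at each $P'$, and give every jet of order $<s_P$ at $P$. This proves surjectivity. ∎

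## 4.2 De Rham cohomology

From now on, $R$ has mixed characteristic $(0,\ell)$. We write $H^i_{dR}(Y)=H^i(Y,\omega_Y^\bullet)$, and $b_i$ for its rank.

The differentials of the Hodge spectral sequence vanish on the generic fiber, so their images are torsion. Proposition 4.1 then gives the following facts.

- For $i<n$, we have $H^i_{dR}(Y)=H^i_{dR}(\mathbb P)$.
- For $i>n+1$, the module $H^i_{dR}(Y)$ is free.
- For $2p>n$, the class $\epsilon_p$ comes from $H^{2p}_{dR}(Y)$.

The trace on $H^n(Y,\omega^n_Y)$ factors through $H^{2n}_{dR}(Y)$, since it does so generically. The resulting pairing on $R\Gamma(Y,\omega^\bullet_Y)$ is perfect, because it is perfect on graded pieces by (3.1). So the torsion submodules of $H^n_{dR}(Y)$ and $H^{n+1}_{dR}(Y)$ are dual.

Let $\mathcal D_Y$ be the logarithmic version of $\mathcal D$ for $Y\subset\mathcal P$. It is filtered quasi-isomorphic to $\omega^\bullet_Y$. By the proof of Proposition 3.2, its terms have no higher direct images. By the same proof, $\nu_*\mathcal D_Y^r$ is generated near $P$ by the sheaves $(j-1)!\,I_P^{jm_P-r-1}\Omega^{r+1}_{\mathbb P}(jX)$. We obtain an exact sequence
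$$0\to\nu_*\mathcal D_Y\to\mathcal D\to\mathcal Q\to0,$$
whose graded pieces are the sequences (3.2).

**Proposition 4.2.** *If $\ell>(N-1)m_P-N$ for all $P$, then all the $H^i_{dR}(Y)$ are free.*

*Proof.* Let $T$ be the cokernel of $H^n(X,\mathcal D)\to H^n(\mathcal Q)$. We have an exact sequence
$$0\to T\to H^{n+1}_{dR}(Y)\to H^{n+1}(X,\mathcal D)\to0.$$
By Lemma 2.1, the last module is generated by $b_{n+1}$ elements. So $T=0$ implies that $H^{n+1}_{dR}(Y)$ is free, and then so is $H^n_{dR}(Y)$. Since $T$ is finitely generated, it suffices to prove that $T\otimes k=0$.

Fix $P$, and put $m=m_P$. For a polynomial $g$ in the coordinates at $P$, let $[g]_j$ be the class in $H^n(\mathcal Q_P)$ of
$$(j-1)!\,g\,dx/f^j,\qquad dx=dx_1\wedge\dots\wedge dx_N.$$
For $p\leq0$, global forms generate $H^n(\mathcal Q^p)$, by Proposition 4.1(ii) and Lemma 2.1. Subtracting global forms, we can thus lower any pole order $j\geq N$. Hence $T$ is generated by the $[g]_j$ with $j\leq N-1$, at the various points $P$.

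When $g$ is a monomial, call $\deg g+N-jm$ the *weight* of $[g]_j$. Symbols of weight $\geq0$ vanish, because then $g\in I_P^{jm-N}$. By hypothesis, the symbols with $j\leq N-1$ have weight $>-\ell$.

Let $\mathsf e=\sum x_i\partial_i$. Applying (2.1) to $\alpha=g\,\iota_{\mathsf e}dx$, and using $[gf]_{j+1}=j[g]_j$, we get
$$(\deg g+N-jm)\,[g]_j=\big[g\,(\mathsf ef-mf)\big]_{j+1}.$$
Modulo $\mathfrak m$, the polynomial $\mathsf ef-mf=\sum(i-m)f_i$ has only terms of degree $>m$. So the right-hand side is a combination of symbols of larger weight.

The integers strictly between $-\ell$ and $0$ are invertible in $k$. By descending induction on the weight, all symbols of weight $>-\ell$ vanish in $H^n(\mathcal Q_P)\otimes k$. Hence $T\otimes k=0$. ∎

## 4.3 A nodal cubic with torsion

The following hypersurface is of Chmutov's type. In characteristic $5$, many of its critical values coincide.

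**Proposition 4.3.** *Let $\ell=5$, and let $N\geq62$ be even. Suppose that $X_k$ has affine equation $f=\sum_{i=1}^Ng(x_i)$, where $g=2x^3-3x^2$. Then the singularities of $X_k$ are ordinary double points, and $H^*_{dR}(Y)$ has torsion.*

*Proof.* We compute over $k$, where $g'=x^2-x$, $g(0)=0$ and $g(1)=-1$. There is no singular point at infinity. The singular points are the $P\in\{0,1\}^N$ with $|P|\equiv0\pmod5$, and their Hessians are invertible.

Put
$$z_0=\tfrac12x(x+1)^3,\qquad z_1(x)=-z_0(1-x),\qquad u_0=1+x-x^2-x^3,\qquad u_1=1-u_0.$$
In characteristic $5$, for $c\in\{0,1\}$, direct computation gives
$$z_c'=\tfrac12u_c,\qquad z_c\,g'=(g-g(c))\,u_c,\qquad u_c(c)=1,\qquad u_c(1-c)=0.$$

On $\{0,1\}^N$, the indicator function of the singular set is $1-|P|^4$. We define a function and a vector field by
$$u=\sum_{P\in\{0,1\}^N}(1-|P|^4)\prod_iu_{P_i}(x_i),\qquad\zeta=\sum_{P\in\{0,1\}^N}(1-|P|^4)\sum_iz_{P_i}(x_i)\prod_{i'\neq i}u_{P_{i'}}(x_{i'})\,\partial_i.$$
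The identities above show that $u=1$ at every singular point, and that
$$\zeta f=uf,\qquad\operatorname{div}\zeta=\tfrac N2\,u.\tag{4.1}$$
Each monomial of $1-|P|^4$ involves at most four coordinates, and $u_0+u_1=1$. So the components of $\zeta$ have degree at most $4+4\cdot3=16$.

Let $j=N/2-5$ and $p=n-j$. Since $3j\geq N+16$, the form $\iota_\zeta dx/f^j$ has no pole along the hyperplane at infinity. Lift $\zeta$ to $R$ without increasing degrees. Then $(j-1)!\,\iota_\zeta dx/f^j$ defines a global section $\beta$ of $F^p\mathcal D^{n-1}\otimes k$.

By (2.1), (4.1) and the congruence $j\equiv N/2\pmod5$, the section $\beta$ is closed. Moreover $\mathcal Q^{p'}=0$ for $p'\geq N/2$, so $F^p\mathcal D=F^p\nu_*\mathcal D_Y$. Thus $\beta$ gives a permanent cycle of total degree $n-1$ in the logarithmic Hodge spectral sequence of $Y_k$.

Its class in $H^{n-1}(X_k,\mathcal K^p)$ is non-zero. Otherwise we could write $\iota_\zeta dx=df\wedge\alpha+f\,\iota_{\zeta'}dx$ near a singular point. Multiplying by $df$ would give $u=\zeta'f$, which vanishes at that point.

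The class $h^{(n-1)/2}$ is a second non-zero permanent cycle of total degree $n-1$, in a different bidegree. The integer $n-2$ is odd, so by Proposition 4.1(i) all terms of total degree $n-2$ vanish on $Y_k$. Hence
$$\dim H^{n-1}_{dR}(Y_k)\geq2>1=b_{n-1},$$
which forces torsion in $H^*_{dR}(Y)$. ∎

# 5. Breuil–Kisin modules and the Kato height

## 5.1 The $A_{\inf}$-cohomology of $Y$

Let $O$ be the ring of integers of the completed algebraic closure of $K_v$. Let $\xi$ generate the kernel of the map $A_{\inf}\to O$ obtained by composing Fontaine's map with $\varphi^{-1}$. In this chapter, the cohomology of $Y$ is extended to $O$.

The rings $A_{\inf}/\xi^s$ are coherent [BMS1, Lemma 3.26]. So the finitely presented $A_{\inf}$-modules killed by a power of $\xi$ form a class $\mathcal C$ which is stable under kernels, cokernels and extensions.

We call a module in $\mathcal C$ *small* if it is also killed by a power of $\ell$. A small module is a successive extension of modules $O/c$, and thus has an additive length. The functor $\varphi^*$ multiplies this length by $\ell$, since it sends $A_{\inf}/(\ell,[x])$ to $A_{\inf}/(\ell,[x^\ell])$. For a map $\mathsf G\to\mathsf N$ with small kernel and cokernel, $[\mathsf N:\mathsf G]$ denotes the length of the cokernel minus that of the kernel.

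By Lemma 3.1, the completion of $Y_O$ is semistable in the sense of [ČK]. It therefore carries a functorial complex $A\Omega$. Let $\mathsf H^i$ be its hypercohomology modules, and $\overline{\mathsf H}{}^i$ their biduals. We use the following results.

**(F1)** The module $\mathsf H^i$ is finitely presented, and $\overline{\mathsf H}{}^i$ is finite free. The map $\mathsf H^i\to\overline{\mathsf H}{}^i$ has small cokernel. Its kernel is small when the $\ell$-adic étale cohomology of the generic fiber is torsion-free, as it is for a hypersurface. See [ČK, Theorems 2.3 and 7.4] and [BMS1, Proposition 4.13].

**(F2)** The sheaves $\mathcal H^i(A\Omega/\xi)$, with the Bockstein differential, form the complex $\omega_Y^\bullet$. Frobenius identifies $\varphi^*A\Omega$ with $L\eta_\xi A\Omega$. This yields the de Rham comparison $\varphi^*A\Omega/\xi\simeq\omega^\bullet_Y$. See [ČK, Theorems 4.11 and 4.17].

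**(F3)** The module $\overline{\mathsf H}{}^i$ is the Breuil–Kisin–Fargues module functorially attached to $H^i_{\text{ét}}$. It is thus a flat base change of the Breuil–Kisin module, under which $\mathcal E$ generates $(\xi)$. After inverting $\ell$, the identification of $\varphi^*\overline{\mathsf H}{}^i/\xi$ with de Rham cohomology given by (F2) is the one coming from the de Rham comparison theorem. See [ČK, Theorem 6.6 and §8] and [BMS1, Proposition 4.34].

We define
$$\tau_v:=\operatorname{length}\operatorname{coker}\big(\mathsf H^n\to\overline{\mathsf H}{}^n\big)+\operatorname{length}\ker\big(\mathsf H^{n+1}\to\overline{\mathsf H}{}^{n+1}\big).\tag{5.1}$$

Put $\mathsf G^i=\varphi^*\mathsf H^i$ and $\mathsf N^i=\varphi^*\overline{\mathsf H}{}^i\subset\overline{\mathsf H}{}^i$. On étale cohomology of degree $2p$, the pull-back from $\mathbb P$ is an isomorphism for $2p<n$. For $n<2p\leq2n$ it is $d$ times an isomorphism, and $\epsilon_p=\pm h^p/d$. By (F3), it follows that
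$$\mathsf N^{2p}/\xi=O\epsilon_p\qquad\text{for }2p\neq n.\tag{5.2}$$

**Lemma 5.1.** *We have $\sum_i(-1)^{i-n}[\overline{\mathsf H}{}^i:\mathsf H^i]=\tau_v$. Moreover $\tau_v=0$ if and only if $H^*_{dR}(Y)$ is torsion-free.*

*Proof.* By (F2), there are exact sequences
$$0\to\mathsf G^i/\xi\to H^i_{dR}(Y)\to\mathsf G^{i+1}[\xi]\to0.$$

Let $i\neq n$, and suppose that $\mathsf G^{i+1}[\xi]=0$. By 4.2 and (5.2), the map $\mathsf G^i\to\mathsf N^i$ is surjective modulo $\xi$. It is then surjective and split. Its kernel, reduced modulo $\xi$, is the torsion of $H^i_{dR}(Y)$.

The supposition holds for $i<n$, because $H^i_{dR}(Y)$ comes from $\mathbb P$. It holds for $i>n$ by descending induction, because $H^{i}_{dR}(Y)$ is free for $i>n+1$. So $\mathsf H^i\to\overline{\mathsf H}{}^i$ is bijective for $i\neq n,n+1$, injective for $i=n$, and surjective for $i=n+1$. This gives the formula.

If $\tau_v=0$, all the $\mathsf G^i$ are free, hence so are the $H^i_{dR}(Y)$. Conversely, suppose that the $H^i_{dR}(Y)$ are free. Then $\mathsf G^{n+1}$ is free, and $\mathsf G^n/\xi=H^n_{dR}(Y)$. The module $\mathsf G^n$ has rank $b_n$ and is generated by $b_n$ elements, so it is free. ∎

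## 5.2 Comparison of the two lattices in Kato's line

**Proposition 5.2.** *We have*
$$\Big[\bigotimes_p(\Lambda^p)^{\otimes p}:\bigotimes_{r=1}^n\det\mathrm{Fil}_v^r\Big]=(\ell-1)\,\tau_v.$$

*Proof.* We use the filtration of $L\eta_\xi$ introduced in [BMS2, §5].

*Step 1: the filtration.* Represent $A\Omega$ by a $\xi$-torsion-free complex $\mathcal A$ in degrees $\geq0$. For $r\geq0$, let $\mathcal N^r\subset\mathcal A$ be the subcomplex whose term of degree $i$ is
$$\xi^r\mathcal A^i\quad\text{if }i<r,\qquad\{x\in\xi^i\mathcal A^i:dx\in\xi^{i+1}\mathcal A^{i+1}\}\quad\text{if }i\geq r.$$
Thus $\mathcal N^0=\eta_\xi\mathcal A$.

For $r\geq1$, the map $x\mapsto\xi^{-i}x$ in degrees $i\geq r$ gives a surjection of complexes
$$\mathcal N^r/\xi\mathcal N^{r-1}\to\omega_Y^{\geq r}.\tag{5.3}$$
Let $\mathcal B^i$ be the image of $\xi^{i+1}\mathcal A^i$ in the source. The differential is injective on $\mathcal B^i$. The kernel of (5.3) is the direct sum of the complexes $\mathcal B^i\to d\mathcal B^i$ for $i\geq r-1$. So (5.3) is a quasi-isomorphism, and it is compatible with the de Rham comparison of (F2).

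Its target is zero for $r>n$. The increasing union of the $\xi^{n-r}\mathcal N^r$ is $\xi^n\mathcal A$. Hence $\mathcal N^n\to\xi^n\mathcal A$ is a quasi-isomorphism.

*Step 2: the comparison maps.* For $0\leq r\leq n$, put
$$\mathsf G^{r,i}=H^i(Y,\mathcal N^r),\qquad\mathsf N^{r,i}=\mathsf N^i\cap\xi^r\overline{\mathsf H}{}^i,\qquad\mathsf U^{r,i}=H^i(Y,\omega_Y^{\geq r}).$$
Let $\mathsf L^{r,i}$ be the image of $\mathsf N^{r,i}$ in $\mathsf N^i/\xi$. By (F3), we have $\mathsf L^{r,n}=\mathrm{Fil}^r_v\otimes O$.

There are natural maps $g^{r,i}:\mathsf G^{r,i}\to\mathsf N^{r,i}$. They commute with the maps $\xi$ in the exact sequences
$$\cdots\to\mathsf G^{r-1,i}\xrightarrow{\xi}\mathsf G^{r,i}\to\mathsf U^{r,i}\to\mathsf G^{r-1,i+1}\to\cdots,\qquad0\to\mathsf N^{r-1,i}\xrightarrow{\xi}\mathsf N^{r,i}\to\mathsf L^{r,i}\to0.\tag{5.4}$$

The map $g^{0,i}$ is the pull-back by $\varphi$ of $\mathsf H^i\to\overline{\mathsf H}{}^i$. By Step 1 and passage to biduals, $\xi^n\overline{\mathsf H}{}^i\subset\mathsf N^i$. So $g^{n,i}$ is isomorphic to $\mathsf H^i\to\overline{\mathsf H}{}^i$.

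We claim that every $g^{r,i}$ has small kernel and cokernel. The maps $\xi^r:\mathsf G^{0,i}\to\mathsf G^{r,i}$ have kernel and cokernel in $\mathcal C$, by (5.4). So do the maps $\xi^r:\mathsf N^{0,i}\to\mathsf N^{r,i}$, whose cokernel is the kernel of $\mathsf N^i/\xi^r\to\overline{\mathsf H}{}^i/\xi^r$. Hence so does $g^{r,i}$.

It remains to see that $g^{r,i}$ becomes bijective when $\ell$ is inverted. Invert $\ell$, and suppose that $g^{r-1,i}$ is injective for all $i$. The first sequence in (5.4) then breaks into short exact sequences. The induced map $\mathsf U^{r,i}\to\mathsf L^{r,i}\subset H^i_{dR}$ is injective, by degeneration of the Hodge spectral sequence. So $g^{r,i}$ is injective, and $\operatorname{coker}g^{r-1,i}$ embeds in $\operatorname{coker}g^{r,i}$. Since $g^{0,i}$ and $g^{n,i}$ are bijective, all the $g^{r,i}$ are.

*Step 3: summation over $r$.* Put $\chi_r=\sum_i(-1)^{i-n}[\mathsf N^{r,i}:\mathsf G^{r,i}]$. By Lemma 5.1,
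$$\chi_0=\ell\,\tau_v,\qquad\chi_n=\tau_v.$$

Let $\kappa_i$ be the length of the kernel of $\xi:\mathsf G^{r-1,i}\to\mathsf G^{r,i}$. Additivity of length in (5.4) gives
$$[\mathsf L^{r,i}:\mathsf U^{r,i}]=[\mathsf N^{r,i}:\mathsf G^{r,i}]-[\mathsf N^{r-1,i}:\mathsf G^{r-1,i}]-\kappa_i-\kappa_{i+1}.$$
The $\kappa_i$ cancel in the alternating sum, so
$$\sum_i(-1)^{i-n}[\mathsf U^{r,i}:\mathsf L^{r,i}]=\chi_{r-1}-\chi_r.\tag{5.5}$$

For $2p\neq n$, the module $\mathsf N^{2p}$ has rank one. By (5.2), $\mathsf L^{r,2p}$ is $O\epsilon_p$ for $r\leq p$, and zero for $r>p$. The complex $\omega_Y^{\geq r}$ has graded pieces $\omega_Y^p[-p]$ for $p\geq r$. Hence the left-hand side of (5.5) is $[\bigotimes_{p\geq r}\Lambda^p:\det\mathrm{Fil}^r_v]$. Summing over $1\leq r\leq n$ gives $\chi_0-\chi_n=(\ell-1)\tau_v$. ∎

## 5.3 Proofs of the arithmetic statements

*Proof of Theorem 1.5.* Assertions (b) and (c) follow from Lemma 5.1 and Propositions 4.2 and 4.3.

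In case (a), the Hodge cohomology of $Y$ is free by Proposition 4.1(iii). The Hodge spectral sequence therefore degenerates, and $\tau_v=0$. Each $\mathsf U^{r,n}$ is then a direct summand of $H^n_{dR}(Y)=\mathsf L^{0,n}$, with determinant $\bigotimes_{p\geq r}\Lambda^p$. In particular it contains $\mathsf L^{r,n}$. By Proposition 5.2, the sum of the indices of these inclusions is zero. So they are equalities. ∎

*Proof of Theorem 1.4.* By Theorem 1.5(a), $\tau_v=0$ at the places of good reduction. Proposition 5.2 gives
$$\widehat{\deg}\,L=\sum_pp\,\widehat{\deg}\,\Lambda^p-\sum_v(\ell_v-1)\tau_v\log Nv.$$
We conclude by Proposition 3.3 and Lemma 5.1. ∎

*Proof of Corollary 1.6.* In the affine space $\mathbb A^D_{\mathbb Z}$ of forms, consider those whose singular locus is neither empty nor a single ordinary double point. They form a constructible set. Its closure $W$ lies in the discriminant locus. A general singular complex hypersurface has exactly one node, so $W_{\mathbb Q}$ has codimension at least two.

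Under this condition, Ekedahl's sieve [Eke] applies. The integral points which avoid $W$ modulo every prime have density $\prod_\ell(1-\ell^{-D}|W(\mathbb F_\ell)|)$, and this product converges absolutely. At finitely many primes, the condition may be replaced by any congruence condition.

No factor vanishes, since smooth hypersurfaces of every degree and dimension exist over $\mathbb F_\ell$ [KS, 11.4.6]. The forms which are singular over $\mathbb Q$ have density zero.

Take $E=\mathbb Z^{N+1}$ and $M=\mathbb Z$ with their standard metrics, so that $\widehat{\mathrm{ht}}_{int}=0$. Lemma 1.2 and Theorems 1.4 and 1.5(a) give (i). For (ii), we prescribe instead the reduction of Theorem 1.5(c) at the prime $5$. ∎
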